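\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.82\textwidth}\em #2\end{minipage}\end{equation}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1:}}

\title{Pfaffian bricks have vertices of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimum degree of a Pfaffian brick is bounded by an absolute constant. This is the analogue for bricks of Thomassen's even cycle theorem.
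\end{abstract}

\section{Introduction}

Many questions about perfect matchings come down to questions about bricks. We first recall what bricks are, and why Pfaffian bricks are of special interest. Details may be found in the book of Lov\'asz and Plummer~\cite{LP} and in the survey of Thomas~\cite{Survey}.

A graph is \emph{bicritical} if deleting any two vertices leaves a graph with a perfect matching, and a \emph{brick} is a $3$-connected bicritical graph. A connected graph is \emph{matching covered} if each of its edges belongs to a perfect matching. By work of Edmonds, Lov\'asz and Pulleyblank~\cite{ELP} and of Lov\'asz~\cite{Lov}, every matching covered graph decomposes, in an essentially unique way, into bricks and their bipartite counterparts, the \emph{braces}.

An even cycle in an oriented graph is \emph{oddly oriented} if an odd number of its edges point in each direction. An orientation of $G$ is \emph{Pfaffian} if every even cycle whose deletion leaves a graph with a perfect matching is oddly oriented, and $G$ is \emph{Pfaffian} if it has such an orientation. The perfect matchings of a Pfaffian graph can be counted with one determinant. Kasteleyn showed that planar graphs are Pfaffian, and a matching covered graph is Pfaffian if and only if its bricks and braces are~\cite{VY}.

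\medskip

The bipartite case is well understood. The first breakthrough was a degree bound. Answering a question of Lov\'asz about even cycles in highly connected digraphs, Thomassen~\cite{Th92} proved a theorem which, in our terms, says that every bipartite Pfaffian matching covered graph has a vertex of degree at most~$3$. Robertson, Seymour and Thomas~\cite{RST} and McCuaig~\cite{McC} later described all Pfaffian braces.

Pfaffian bricks are much less well understood. They were a main motivation for the generation theorem of Norine and Thomas~\cite{NT07}, which in turn led to the study of degrees in minimal bricks~\cite{NT06}. Bruhn and Stein~\cite{BS} showed that at least a ninth of the vertices of a minimal brick have degree at most~$4$, and the conjectures of Norine and Thomas and of Lov\'asz on cubic vertices in minimal bricks have just been proved~\cite{Feng,CFL}. These results say nothing about the degrees in a Pfaffian brick, which need not be minimal. Indeed, Norine found Pfaffian bricks with quadratically many edges and arbitrarily large cliques; see~\cite{Survey}. So a vertex of small degree cannot be obtained from a bound on the average degree.

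Our main result shows that such a vertex nevertheless exists.

\begin{theorem}\label{main}
There is a constant $C$ such that every Pfaffian brick $G$ has, for every $k\le |V(G)|$, at least $k$ vertices of degree at most $2k+C$.
\end{theorem}

In particular, no brick of large minimum degree or of large connectivity is Pfaffian. The proof works for all bicritical graphs. On the other hand, the theorem fails for matching covered graphs (Section~\ref{discussion}), and the linear dependence on~$k$ is necessary (Section~\ref{tools}).

\section{Odd sets and odd cycles}\label{tools}

Graphs are finite and simple. Digraphs have no loops or parallel arcs, and we discard any that arise from a contraction. We write $N(X)$ and $N^+(X)$ for the sets of neighbours and of out-neighbours of $X$ that lie outside $X$. A vertex set is \emph{matchable} if it induces a graph with a perfect matching. The \emph{deficiency} of a graph is the number of vertices missed by a maximum matching. A graph is \emph{$k$-factor-critical} if deleting any $k$ vertices leaves a matchable set, and \emph{factor-critical} if this holds for $k=1$.

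We shall often use the Gallai--Edmonds theorem~\cite{LP}. Let $B$ be the set of vertices of a graph $H$ that are missed by some maximum matching, and let $A=N(B)$. Then the components of $H[B]$ are factor-critical, and their number is $|A|$ plus the deficiency of~$H$. Moreover, every maximum matching matches $A$ into distinct components of $H[B]$ and contains a perfect matching of $H-A-B$. We call $(A,B)$ the \emph{Gallai--Edmonds pair} of $H$.

Recall from~\cite{LP} that an orientation is Pfaffian if and only if all perfect matchings have the same sign. Here the sign of a matching with oriented edges $u_1v_1,u_2v_2,\ldots$ is that of the permutation $u_1v_1u_2v_2\ldots$ of the vertices. Equivalently, for one fixed perfect matching $M$, all $M$-alternating cycles are oddly oriented. If $G$ is Pfaffian and $V(G)\sm U$ is matchable, then $G[U]$ is Pfaffian.

\medskip

Let $R$ be an odd set of vertices. An \emph{outlet} of $R$ is a vertex $t\notin R$ for which $R+t$ is matchable. To \emph{shrink} $R$ is to replace it by one new vertex that is adjacent to precisely the outlets of $R$.

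\begin{lemma}\label{colour}
Let $R,R'$ be disjoint odd sets of vertices in a Pfaffian graph $G$.
\begin{enumerate}
\item[\rm(i)] Shrinking $R$ yields a Pfaffian graph.
\item[\rm(ii)] The common outlets of $R$ and $R'$ can be $2$-coloured so that $G-R-R'-t-t'$ has no perfect matching whenever $t\ne t'$ have the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
For each outlet $t$ fix a perfect matching of $G[R+t]$. With these, every perfect matching of the new graph lifts to one of $G$. The signs of a matching and of its lift differ by a factor that depends only on the outlet used. We orient the new edges so as to cancel this factor, which proves (i).

For (ii), delete the edges between $R$ and $R'$, shrink both sets, and take a Pfaffian orientation. Colour a common outlet $t$ by the parity of the number of arcs from $t$ to the two new vertices. If $t$ and $t'$ have the same colour, then the $4$-cycle they form with the new vertices is not oddly oriented.
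\end{proof}

An \emph{odd family} in $G$ is a set $\cK$ of disjoint vertex sets, each inducing a factor-critical graph, with no edges between different members. We write $N(\cK)$ for $N(\bigcup\cK)$, and call $|N(\cK)|-|\cK|$ the \emph{surplus} of $\cK$. A perfect matching $M$ of $G$ \emph{fits} $\cK$ if exactly one edge of $M$ leaves each member. The other end of this edge is the \emph{mate} of the member. We then define a digraph $D(\cK,M)$ on the set of mates: the mate of $K$ sends an arc to every other mate that has a neighbour in $K$.

A digraph is \emph{non-even} if its arcs can be given integer weights so that all directed cycles have odd weight. Subdigraphs of non-even digraphs are non-even, and sources and sinks may be added freely. We observe:
\claim{noneven}{If $G$ is Pfaffian and $M$ fits $\cK$, then $D(\cK,M)$ is non-even.}
Indeed, every neighbour of a member is an outlet of it. Shrink all members and take a Pfaffian orientation. Each arc corresponds to a path with two edges, and we weight it by the number of forward edges on this path. Directed cycles correspond to $M$-alternating cycles, and thus have odd weight.

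The bound of $2n-4$ on the size of a Pfaffian brace with $n$ vertices translates as follows.

\begin{theorem}[Robertson, Seymour and Thomas~\cite{RST}]\label{rst}
Let $D$ be a strongly connected non-even digraph on $n\ge2$ vertices such that $D-u$ is strongly connected for every vertex $u$. Then $D$ has at most $3n-4$ arcs. In particular, $D$ has two vertices of out-degree at most $2$.
\end{theorem}

A set $L$ of vertices of a digraph $D$ is \emph{rooted} at $\ell\in L$ if all of $L$ can be reached from $\ell$ in $D[L]$. It is a \emph{bottle} with \emph{neck} $\ell\in L$ if every arc that enters $L$ ends in $\ell$. In a strongly connected digraph every bottle is rooted at its neck.

\begin{lemma}\label{bottle}
Let $Y$ be a set of at most $j$ vertices in a strongly connected non-even digraph $D$. Then $D$ has a bottle with at most $2j+2$ out-neighbours that contains no vertex of $Y$, except possibly its neck.
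\end{lemma}

\begin{proof}
We use two operations: contracting a bottle into its neck, and contracting a set with a single out-neighbour into that out-neighbour. Both keep the digraph strongly connected and non-even, since each new arc may be given the weight of a fixed path through the contracted set. Note also that if the deletion of a vertex $u$ destroys strong connectivity, then the remaining vertices split into non-empty sets $P,Q$ with no arc from $P$ to $Q$. In that case $N^+(P)=\{u\}$, and $Q+u$ is a bottle with neck $u$. We first show:
\claim{exit}{Every set $R$ with $|N^+(R)|=1$ contains a bottle with at most two out-neighbours.}
We may assume that $R$ is minimal with $|N^+(R)|=1$. Its complement is a bottle, which we contract into its neck $y$. Next, contract bottles inside $R$ with more than one vertex for as long as possible. Suppose the resulting digraph has a split $P,u,Q$ as above. Then $y\in Q+u$, as otherwise $Q+u$ would have been contracted. So $P$ comes from a proper subset of $R$ with a single out-neighbour, contrary to minimality. Thus Theorem~\ref{rst} yields a vertex other than $y$ of out-degree at most~$2$, which proves~\eqref{exit}.

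Let $X_0$ be a smallest bottle with at most two out-neighbours. It exists because $V(D)$ is a bottle. By~\eqref{exit}, no proper subset of $X_0$ has a single out-neighbour.
\claim{twobottles}{Every bottle $X\subseteq X_0$ with $|X|\ge2$ contains two disjoint bottles, each with at most two out-neighbours in $X$.}
To see this, contract $V(D)\sm X$ into the neck $x$ of $X$. Then, for as long as possible, contract proper bottles with more than one vertex that contain $x$ at most as their neck. All of these come from bottles of $D$. Suppose there is a split $P,u,Q$ at the end. Then $x\in Q$, as otherwise $Q+u$ would have been contracted. So $P$ sends no arc to $x$, and hence none out of $X$. It therefore comes from a proper subset of $X_0$ with a single out-neighbour in $D$, which is impossible. Now~\eqref{twobottles} follows from Theorem~\ref{rst}.

Starting with $X_0$, we apply~\eqref{twobottles} repeatedly, always keeping a bottle with at most half of the remaining vertices of $Y$. After at most $j$ steps we reach a single vertex or a bottle that avoids $Y$.
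\end{proof}

The next lemma allows us to reach several sets with few out-neighbours at the same time.

\begin{lemma}\label{routing}
Let $D$ be a non-even digraph, $Y$ a set of at most $j$ vertices, and $F$ a set of sinks such that there are $|F|$ disjoint paths from $Y$ to $F$. Then there are $|Y|-|F|$ disjoint rooted sets in $D-F$, each with at most $3j+2$ out-neighbours in $D$, and $|Y|$ disjoint paths from $Y$ to $F$ and the roots that meet the rooted sets only in their roots.
\end{lemma}

\begin{proof}
We use induction on $|V(D)\sm F|$, and may assume that $|Y|>|F|$.

We begin with a remark. Suppose that $F'$ separates $Y$ from a set $Q\supsetneq F$, and that $\cP$ is a system of $|F'|$ disjoint paths from $Y$ to $Q$. Let $D'$ be induced by $F'$ and the vertices that can be reached from $Y$ in $D-F'$, with all arcs starting in $F'$ deleted. The vertices of $D'-F'$ lie outside $Q$ and have the same out-neighbours as in $D$, and the paths of $\cP$ do not return to $D'$ after passing $F'$. So we may apply induction to $D'$, $Y$ and $F'$. This gives $|Y|-|F'|$ of the desired sets, and the paths that end in $F'$ can be prolonged along $\cP$.

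\case{Case 1} $D-F$ is not strongly connected.

Let $Q$ be the union of $F$ and a terminal strong component of $D-F$. No arc leaves $Q$. Cut the given paths at their first vertices in $Q$. By the augmenting path proof of Menger's theorem, there is a maximum system $\cP$ of disjoint paths from $Y$ to $Q$, meeting $Q$ only in their ends, whose set $Y'$ of ends contains these first vertices. The remark provides $|Y|-|Y'|$ sets. Induction, applied to $D[Q]$, $Y'$ and $F$, provides the others.

\case{Case 2} $D-F$ is strongly connected.

Apply Lemma~\ref{bottle} to $D-F$, and let $\ell$ be the neck of the bottle $L$ obtained. It has at most $3j+2$ out-neighbours in $D$. If there are $|F|+1$ disjoint paths from $Y$ to $F+\ell$, then they avoid $L-\ell$. We take $L$ as one of our sets, delete $L-\ell$ and the arcs starting in $\ell$, and apply induction with $F+\ell$. The out-neighbours of the vertices outside $L$ are not affected. Otherwise, some set $F'$ of size $|F|$ separates $Y$ from $Q=F+\ell$, and we are done by the remark.
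\end{proof}

Let us end this section with an example. Take vertices $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$, join $a_i$ to $b_j$ whenever $i\le j$, and add two vertices $z,z'$ that are adjacent to each other and to everything else. This graph is easily seen to be a brick. Orient its edges as
\[
b_i\to a_i,\qquad a_i\to b_j\ \ (i<j),\qquad z\to a_i,\,b_i,\,z',\qquad a_i\to z'\to b_i.
\]
Consider the perfect matching formed by $zz'$ and the edges $a_ib_i$. Every alternating cycle consists of a directed path of odd length from some $b_i$ to some $a_j$, followed by $a_jz'zb_i$ or by $a_jzz'b_i$. In both cases it is oddly oriented. So the brick is Pfaffian, and for $k\le 2m$ its $k$th smallest degree is $\lceil k/2\rceil+2$.

\section{Pocket in pocket}

The proof of Theorem~\ref{main} rests on two lemmas, whose proofs we defer to Sections~\ref{secfamily} and~\ref{secfour}.

\begin{lemma}\label{family}
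There is a constant $c$ with the following property. Let $\cK$ be a non-empty odd family of surplus $j$ in a Pfaffian bicritical graph, and assume that some perfect matching fits $\cK$. Then some member of $\cK$ has at most $j+c$ neighbours.
\end{lemma}

\begin{lemma}\label{four}
Every Pfaffian $4$-factor-critical graph has a vertex of degree at most~$14$.
\end{lemma}

We need the following consequence of Lemma~\ref{four}.

\begin{lemma}\label{deficiency}
For every $d\ge1$ there are $\delta_d$ and $k_d$ such that the following holds. Every Pfaffian graph $H$ with a perfect matching and minimum degree at least $\delta_d$ has a matching $X$ with at most $k_d$ edges for which $H-V(X)$ has deficiency at least $d$.
\end{lemma}

\begin{proof}
Let $M$ be a perfect matching of $H$, and assume that the minimum degree exceeds $2d+44$. We first prove:
\claim{dichotomy}{Either there is a matching $X$ with $d+11$ edges for which $H-V(X)$ has deficiency at least $d$, or $H-Z$ is disconnected for some set $Z$ of at most $2d+20$ vertices.}
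By Lemma~\ref{four} and the Gallai--Edmonds theorem, there is a set $S$ of at least four vertices such that $H-S$ has at least $|S|-2$ factor-critical components. We may assume $|S|\ge5$, as otherwise $Z=S$ will do. At most one of these components is left by more than one edge of $M$. The others form an odd family $\cK$ with at least two members and surplus at most~$3$. Apply Lemma~\ref{routing} to $D(\cK,M)$, with $|Y|=2$ and $F=\emptyset$. This yields disjoint non-empty subfamilies $\cL,\cL'$ of surplus at most $11$.

Among the edges of $H-\bigcup\cL$ with an end in $N(\cL)$, choose a maximal matching~$X$. If it has at least $d+11$ edges, then any $d+11$ of them give the first outcome, because the members of $\cL$ retain at most $|\cL|-d$ neighbours. Otherwise put $Z=V(X)$ and $P=(\bigcup\cL\cup N(\cL))\sm Z$, so that $N(P)\subseteq Z$. As $|N(\cL)\cap N(\cL')|\le22$, a vertex of $\bigcup\cL'$ has at most $2d+42$ neighbours in $P\cup Z$. Hence $P\cup Z\ne V(H)$, which proves~\eqref{dichotomy}.

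We now use induction on $d$. For $d=1$ we may assume $H$ to be connected. Plummer~\cite{Plummer} proved that if every matching with $k$ edges in a connected graph of order at least $2k+2$ with a perfect matching extends to a perfect matching, then the same holds for all smaller matchings, and the graph is $(k+1)$-connected. Hence $k_1=22$ works, by~\eqref{dichotomy}.

For $d>1$ we may assume the second outcome of~\eqref{dichotomy}. Delete the ends of all edges of $M$ that meet $Z$. If $\delta_d$ is large enough, what remains is the disjoint union of two Pfaffian graphs with perfect matchings and minimum degree at least $\max\{\delta_1,\delta_{d-1}\}$. Apply the cases $1$ and $d-1$ to them, and add the deleted edges of $M$ to the two matchings obtained.
\end{proof}

An \emph{$h$-pocket} of $G$ is a non-empty set $U$ of vertices such that $U$ and $V(G)\sm U$ are both matchable and $|N(U)|\le h$. If all vertices of a pocket have large degree, we will find a smaller pocket inside it. The difficulty is that the smaller set acquires new neighbours, so we must make sure that it also loses some of the old ones.

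\begin{lemma}\label{pocket}
There is a constant $h_0$ such that for all $h\ge h_0$, every $h$-pocket of a Pfaffian bicritical graph $G$ contains a vertex of degree less than $h+\delta_6$.
\end{lemma}

\begin{proof}
Suppose not, and let $U$ be a smallest $h$-pocket all of whose vertices have degree at least $h+\delta_6$. We call the vertices of $N(U)$ \emph{hubs}, and fix a perfect matching $M$ of $G$ with no edge leaving $U$. Then:
\claim{single}{If $K\subseteq U$ is odd and $b$ edges of $M$ leave $K$, then $|N(K)|+b>h$.}
Otherwise, delete from $K$ the ends of these $b$ edges. The rest is non-empty because of the degrees, and so it is a smaller $h$-pocket. With Lemma~\ref{family} we obtain:
\claim{heavy}{Every non-empty odd family inside $U$ that is fitted by $M$ has surplus at least $h-c$.}

Put $w=2k_6+2$ and $c_1=c+14w+4$. It is important that $c_1$ does not depend on $h$. For a set $Z$ of hubs, an \emph{$m$-system for $Z$} consists of disjoint odd sets $R_1,\ldots,R_m\subseteq U$, each having at least $h-c_1$ hubs as outlets, such that $(U\cup Z)\sm(R_1\cup\ldots\cup R_m)$ is matchable. We claim:
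\claim{systems}{Let $Z$ be a set of at most two hubs that can be matched into $U$, and let $m\in\{2,3,4\}$ have the parity of $|Z|$. Then there is an $m$-system for $Z$.}

Match $Z$ to a set $Z^*\subseteq U$. Apply Lemma~\ref{deficiency} with $d=6$ to $G[U]$, and discard the edges that meet $Z^*$ from the matching $X$ obtained. Then $G[U]-Z^*-V(X)$ has deficiency at least $4$, whereas $G[U]-Z^*$ has deficiency at most $2$. Deleting the ends of an edge raises the deficiency by $0$ or $2$. So, after passing to a subset of $X$, we may assume that $G[U]-W$ has deficiency exactly $m$, where $W=Z^*\cup V(X)$. Note that $|W|\le w$.

Let $(A,B)$ be the Gallai--Edmonds pair of $G[U]-W$. Call a component of $G[B]$ \emph{regular} if exactly one edge of $M$ leaves it and this edge ends in $A$. Let $Y$ be the set of the other components. There are $|A|+m$ components, and at most $|A|+w$ edges of $M$ leave them, so $|Y|\le2w$. Let $F$ be the set of vertices in $A$ that are not mates of regular components. Then $|Y|-|F|=m$.

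We form a digraph on $A\cup Y$. A regular component is represented by its mate, and any other component by itself. The representative of a component sends arcs to all its other neighbours in $A$. Then $Y$ consists of sources and $F$ of sinks, so the digraph is non-even by~\eqref{noneven}. Comparing $M$ with a matching of $A$ into distinct components, we find $|F|$ disjoint paths from $Y$ to $F$. Lemma~\ref{routing} now gives rooted sets $L_1,\ldots,L_m$, each with at most $6w+2$ out-neighbours, and paths leading to $F$ and to their roots.

Let $R_i$ consist of the components represented in $L_i$, together with the vertices of $L_i$ other than the root. Along each of the paths, match every component to the next vertex of the path, and match the remaining components outside the $R_i$ to their mates. This shows that $(U\cup Z)\sm(R_1\cup\ldots\cup R_m)$ is matchable. In the same way, using a path from the root inside $L_i$, we see that every hub adjacent to a component represented in $L_i$ is an outlet of $R_i$.

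It remains to count these hubs. If some regular component is represented in $L_i$, apply~\eqref{heavy} to the family of all such components. Apart from its mates it has at most $7w+2$ neighbours in $U$, and so it is adjacent to at least $h-c-7w-2$ hubs. Otherwise $L_i$ is a single element of $Y$. This component has at most $7w+2$ neighbours in $U$, and by~\eqref{single} it is adjacent to at least $h-14w-4$ hubs. This proves~\eqref{systems}.

\medskip

In particular, there are between $h-c_1$ and $h$ hubs. Say that a system \emph{misses} a hub if the hub fails to be an outlet of one of its sets. Each system misses at most $4c_1$ hubs. We fix the following systems:
\begin{enumerate}
\item a $2$-system and a $4$-system for $\emptyset$;
\item a $3$-system for $\{z\}$, for each $z$ in the set $Z_1$ of hubs missed by a system in~1;
\item a $2$-system for $\{z,z'\}$, for each pair that can be matched into $U$ and lies in the set $Z_2$ of hubs missed by a system in 1 or 2.
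\end{enumerate}
Their number is bounded in terms of $c_1$. For each of them apply Lemma~\ref{colour}(ii) to its first two sets $R_1,R_2$. If $h_0$ is large enough, there are distinct hubs $t,t'$ that are missed by none of the systems and agree in all these colourings. Thus:
\claim{blocked}{For none of the fixed systems does $G-R_1-R_2-t-t'$ have a perfect matching.}

As $G$ is bicritical, there is an $M$-alternating path from $t$ to $t'$ that begins and ends with edges of $M$. If it avoids $U$, then $G-U-t-t'$ has a perfect matching, and the $2$-system for $\emptyset$ contradicts~\eqref{blocked}.

Otherwise, follow the path from both ends up to the last vertices $z$ and $z'$ before it enters $U$. These are hubs that can be matched into $U$. Switching $M$ along the two segments shows that $G-U-\{t,t',z,z'\}$ has a perfect matching. If $z,z'\notin Z_1$, take the $4$-system for $\emptyset$, and match $R_3+z$ and $R_4+z'$. So we may assume that $z\in Z_1$. If $z'\notin Z_2$, take the $3$-system for $\{z\}$ and match $R_3+z'$. If $z'\in Z_2$, take the $2$-system for $\{z,z'\}$. Each case contradicts~\eqref{blocked}.
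\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be Pfaffian and bicritical. We may assume that $2k\le|V(G)|$. Delete $k-1$ vertices of smallest degree together with their partners in some perfect matching. What remains is an $(h_0+2k)$-pocket. By Lemma~\ref{pocket}, it contains a vertex of degree less than $2k+h_0+\delta_6$.
\end{proof}

\section{Proof of Lemma~\ref{family}}\label{secfamily}

We need one more fact about digraphs. Roughly, it says that if every part of a set $X$ sends arcs to almost all of a large set $T$, then the way back from $T$ to $X$ is narrow.

\begin{lemma}\label{narrow}
For every $a$ there is $\tau(a)$ with the following property. Let $X$ and $T$ be disjoint vertex sets in a non-even digraph $D$, with $|X|\ge2$ and $|T|\ge\tau(a)$. Assume that
\[
|T\sm N^+(L)|\le|X\cap N^+(L)|+3\qquad\text{for all non-empty }L\subseteq X.
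\]
Then there is a set $Y$ disjoint from $X$ with $|Y\cap T|\ge a$ and $|N^+(Y)|\le1$.
\end{lemma}

\begin{proof}
Take a maximum system of disjoint paths $P_1,\ldots,P_f$ from $T$ to $X$, where $P_i$ starts in $t_i$ and meets $X$ only in its last vertex $x_i$. Let $F$ be a set of $f$ vertices that separates $T$ from $X$.

We first show that $f\le38$. Add to $D[X]$ an arc $ux_i$ for every arc $ut_i$ of $D$ with $u\in X$. The resulting digraph is non-even, as its cycles lift to cycles of $D$. By Lemma~\ref{routing} it has two disjoint non-empty sets with at most $8$ out-neighbours each. One of them, $L$ say, contains at most $f/2$ of the $x_i$. In $D$, it therefore sends arcs to at most $f/2+8$ of the $t_i$. By assumption it sends arcs to at least $f-11$ of them, and thus $f\le38$.

Fix weights that make all directed cycles odd. For each pair $x_i,x_j$ apply Lemma~\ref{routing} in $D[X]$. We obtain disjoint paths from $x_i,x_j$ to the roots $\ell,\ell'$ of two rooted sets $L,L'$ such that all but $22$ vertices $t\in T$ are out-neighbours of both. For each such $t$ fix a path through $L$ from $\ell$ to $t$ and a path through $L'$ from $\ell'$ to $t$. Colour $t$ by the parity of their total weight. If $\tau(a)$ is large enough, there is a set $T'$ of $a+1$ vertices of $T$ that are coloured, and coloured alike, for every pair $x_i,x_j$.

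Suppose there are disjoint paths from two vertices $t,t'\in T'$ to $X$. Follow them to their first vertices in $F$, continue along two of the paths $P_i,P_j$, and then inside $X$ to the corresponding roots $\ell,\ell'$. The two resulting paths are disjoint, because $F$ separates $T$ from $X$. Using the four fixed paths from $\ell,\ell'$ to $t,t'$, we can close them up into two cycles, and also into a single cycle. As $t$ and $t'$ have the same colour, the weights of these three cycles have an even sum, which is impossible.

So some set of at most one vertex separates $T'$ from $X$. Let $Y$ consist of the vertices that can be reached from $T'$ after deleting it.
\end{proof}

We now turn to Lemma~\ref{family}. Put $a=\tau(1)+3$, $b=\tau(a)$ and $c=b+3$. Let $G$ be Pfaffian and bicritical, and let $M$ fit $\cK$. Passing to a subfamily, and decreasing $j$ if necessary, we may assume that
\claim{minimal}{every non-empty proper subfamily of $\cK$ has surplus at least $j+1$.}
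Let $S$ be the set of mates, let $Z=N(\cK)\sm S$, and let $O=V(G)\sm(S\cup\bigcup\cK)$. Then $|Z|=j$ and $Z\subseteq O$, and $M$ contains a perfect matching of $G[O]$. Suppose, for a contradiction, that every member has at least $b+4$ neighbours in $S$.

For $\cL\subseteq\cK$ put $\sigma(\cL)=|N(\cL)\cap S|-|\cL|$. This function is submodular, and~\eqref{minimal} says that
\begin{equation}\label{sigma}
\sigma(\cL)\ge1+|Z\sm N(\cL)|\qquad\text{whenever }\emptyset\ne\cL\subsetneq\cK.
\end{equation}
Our plan is to find a subfamily with $\sigma=1$ by means of Lemma~\ref{narrow}, then to change $M$, and finally to apply Lemma~\ref{narrow} again. The two subfamilies will intersect in one that violates~\eqref{sigma}. We start by showing that
\claim{zz}{there are distinct $z,z'\in Z$ for which $O-z-z'$ is matchable.}
Delete two vertices of $S$ and take a perfect matching of the rest of $G$. Say it matches $\alpha$ vertices of $Z$ into members of $\cK$, and $\beta$ vertices of $O$ into $S$. Every member is matched to at least one vertex of $S\cup Z$, so $\alpha\ge\beta+2$. The alternating paths that this matching forms with $M$ inside $O$ pair up these $\alpha+\beta$ vertices. One path joins two vertices of the first kind, which proves~\eqref{zz}.

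\medskip

Let $\cX$ be a minimal non-empty subfamily with $\sigma(\cX)\le b$. It has more than one member, and deleting a member raises $\sigma$ by at most $1$. Hence $\sigma(\cX)=b$, and
\begin{equation}\label{inX}
\sigma(\cL)\ge b\qquad\text{for all non-empty }\cL\subseteq\cX.
\end{equation}
Let $X$ be the set of mates of $\cX$, and let $T=(N(\cX)\cap S)\sm X$, so that $|T|=b$. Every member of $\cX$ has at least four neighbours in $X$.

By~\eqref{inX}, Lemma~\ref{narrow} applies to $X$ and $T$ in $D(\cK,M)$. So there is a subfamily $\cY\subseteq\cK\sm\cX$ with $\sigma(\cY)\le1$ whose mates include at least $a$ vertices of $T$. Choose $\cY$ maximal. By~\eqref{sigma} we have $\sigma(\cY)=1$. Thus the set $I=S\sm N(\cY)$ has $|\cK\sm\cY|-1$ elements.

Let $K\in\cK\sm\cY$. We call a set $J\subseteq I$ \emph{free for $K$} if the members of $\cK\sm(\cX\cup\cY)$ other than $K$ can be matched to distinct neighbours in $I\sm J$. We say that $K$ \emph{absorbs} $J$ if $G[K\cup O\cup S]$ has a matching that covers $K\cup(O\sm Z)\cup J$. The main step is the following:
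\claim{absorb}{Some $K\in\cK\sm\cY$ absorbs a pair $J\subseteq I$ that is free for $K$ and contains a neighbour of $K$.}

Suppose this is false. We first deduce:
\claim{vK}{Every $K\in\cX$ has a vertex $v$ such that no matching in $G[K\cup O\cup S]-v$ covers $(K-v)\cup(O\sm Z)$ together with a vertex of $I$.}
By Hall's theorem and the maximality of $\cY$, every single vertex of $I$ is free for~$K$. The free sets are the independent sets of the dual of a transversal matroid. Now $M$ matches all but at most one member of $\cK\sm(\cX\cup\cY)$ into $I$. After at most one augmentation we have matched all of them into $I$, using at most one vertex of $X$. Since at most one vertex of $X$ lies outside $I$, the set $K$ has two neighbours $s,s'\in I$ that form a free pair. By assumption, $K$ does not absorb it.

The graph $G[K\cup O\cup\{s,s'\}]$ has deficiency $1$. Let $(A,B)$ be its Gallai--Edmonds pair. Then $s,s'\in B$. As $K$ does not absorb $\{s,s'\}$, no vertex of $B$ lies in $Z$ or has a neighbour in $S\sm\{s,s'\}$. Since $K$ is connected and has neighbours both in $\{s,s'\}$ and in $S\sm\{s,s'\}$, it contains a vertex $v\in A$.

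Suppose that some matching in $G[K\cup O\cup S]-v$ covers $(K-v)\cup(O\sm Z)$ and a vertex $s''\in I$. At least $|A|-1$ components of $G[B]$ contain neither $s$ nor $s'$, and each of them is matched into $A-v$. This uses up $A-v$. It follows that $s$ and $s'$ lie in different components and are not covered, and that no matching edge leaves $A\cup B$. We may therefore replace the matching on $A\cup B$ by one that misses only $s'$, or only $s$. So $K$ absorbs both $\{s,s''\}$ and $\{s',s''\}$. By the matroid exchange property one of these pairs is free, a contradiction. This proves~\eqref{vK}.

Choose distinct $K_1,K_2\in\cX$, with vertices $v_1,v_2$ as in~\eqref{vK}, and a perfect matching $M_1$ of $G-v_1-v_2$. Consider matchings $M_0$ of $G-v_1-v_2$ made up as follows. On $O$, on the members of $\cY$ and on their mates, $M_0$ agrees with $M$. It matches $K_1-v_1$ and $K_2-v_2$ within themselves. For every other member $K$, it contains a perfect matching of $K$ plus one vertex of $I$. Such matchings exist by Hall's theorem, as~\eqref{sigma} applies to every proper subfamily containing $\cY$. Each of them misses one vertex $s\in I$ and one vertex of $S\sm I$. Choose $M_0$ with $|M_0\cap M_1|$ maximal, and let $P$ be the path in $M_0\triangle M_1$ that starts in $s$.

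\case{Case 1} The second vertex of $P$ lies in $O\cup S\cup K_1\cup K_2$.

Follow $P$ until it reaches a second vertex of $S$, or is about to pass from $O$ into a member of $\cK$. In the latter case we stop at a vertex of $Z$. Switch $M_0$, restricted to $O\cup K_i$ for a suitable $i$, along this segment. The result contradicts~\eqref{vK}.

\case{Case 2} The second vertex of $P$ lies in some other member $K$.

Then $K\notin\cY$, because $s\in I$. Let $s_0\in I$ be matched into $K$ by $M_0$. If $P$ first left $K$ along this matching edge, then switching along $P$ up to $s_0$ would contradict the choice of $M_0$. So it does not. Follow $P$ until it reaches $S\sm\{s,s_0\}$, or is about to pass from $O$ into a member of $\cK$. The inner vertices of this segment lie in $K\cup O\cup\{s_0\}$, and switching along it shows that $K$ absorbs $\{s,s_0\}$. This pair is free for $K$, as witnessed by $M_0$. This contradiction proves~\eqref{absorb}.

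\medskip

Fix $K$ and $J=\{s_0,s\}$ as in~\eqref{absorb}, where $s_0$ is a neighbour of $K$. We claim:
\claim{newstate}{There are $J'\subseteq S\sm J$ and $Z'\subseteq Z$, with $|J'|\le1$ and $|Z'|=|J'|+1$, such that $K\cup J\cup J'\cup(O\sm Z')$ is matchable.}
Compare the absorbing matching with a perfect matching of $K\cup O\cup\{s_0\}$. The alternating path from $s$ ends in $Z$ or in a vertex $s'\in S\sm J$. In the first case we switch along it and are done. In the second case $K\cup J\cup O\cup\{s'\}$ is matchable. Compare a perfect matching of this set with one of $K\cup\{s_0\}\cup(O-z-z')$, where $z,z'$ are as in~\eqref{zz}. The alternating path from $s$ ends in $s'$, $z$ or $z'$, and switching the latter matching along it proves~\eqref{newstate}.

Let $\cK'=\cK\sm\{K\}$ and $S'=(S\sm(J\cup J'))\cup Z'$. The set $S'$ arises from $N(\cK)$ by deleting $j+1$ vertices. By~\eqref{minimal} and Hall's theorem, $\cK'$ can be matched onto $S'$. Together with~\eqref{newstate}, this gives a perfect matching $M'$ of $G$ that fits $\cK'$ and has $S'$ as its set of mates.

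Let $X'$ be the set of $M'$-mates of $\cX\sm\{K\}$, and let $T'$ be the set of $M'$-mates of $\cY$ that lie in $T$. At most two $M'$-mates lie outside $S$. So at most three vertices of $N(\cY)\cap S$ are not $M'$-mates of $\cY$, and $|T'|\ge a-3=\tau(1)$. For the same reason, $(N(\cX)\cap S)\sm X'$ has at most $b+3$ elements, and it contains $T'$. In $D(\cK',M')$, a non-empty set $L\subseteq X'$ belongs to a subfamily that is adjacent to at least $b-|X'\cap N^+(L)|$ of these elements, by~\eqref{inX}. Hence Lemma~\ref{narrow} applies to $X'$ and $T'$. It yields a subfamily $\cY'\subseteq\cK'\sm\cX$ with
\[
\cY\cap\cY'\ne\emptyset\qquad\text{and}\qquad|N(\cY')\cap S'|\le|\cY'|+1.
\]

Put $r=|J\cap N(\cY')|$. Since $|Z'|=|J'|+1$, we get
\[
\sigma(\cY')\le1+r+|J'|-|Z'\cap N(\cY')|=r+|Z'\sm N(\cY')|.
\]
As $J$ is free for $K$, we also have $\sigma(\cY\cup\cY')\ge1+r$. By submodularity,
\[
\sigma(\cY\cap\cY')\le\sigma(\cY)+\sigma(\cY')-\sigma(\cY\cup\cY')\le|Z'\sm N(\cY')|\le|Z\sm N(\cY\cap\cY')|.
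\]
This contradicts~\eqref{sigma}, and completes the proof of Lemma~\ref{family}.

\section{Proof of Lemma~\ref{four}}\label{secfour}

This proof is algebraic, and it borrows several ideas. We read the sign of a matching from its crossings, as Norine~\cite{Norine} does, and we look at points where the Pfaffian is singular, as von zur Gathen~\cite{vzG} did for the determinant. The matrices involved are the stresses of Kalai's hyperconnectivity~\cite{Kalai}. Differentiating a quadratic form in stresses in characteristic~$2$ is inspired by Papadakis and Petrotou~\cite{PP}, and the next lemma is modelled on the orthogonal representations of Lov\'asz, Saks and Schrijver~\cite{LSS}.

Let $\FF$ be an algebraically closed field of characteristic~$2$. A \emph{$G$-matrix} is a symmetric matrix $X=(x_{uv})$ indexed by $V(G)$, with entries in an extension of $\FF$, such that $x_{uv}=0$ unless $uv$ is an edge. We write $X-W$ for the matrix obtained by deleting the rows and columns in $W$. If $X$ has corank $k$, we take a basis of its kernel as the columns of a matrix $p$ with rows $p_v$. For a $k$-set $W$, the matrix $X-W$ is invertible if and only if the vectors $p_w$, $w\in W$, are independent.

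\begin{lemma}\label{general}
Let $G$ be $k$-factor-critical with at least $k+2$ vertices. Then the $G$-matrices $X$ over $\FF$ of corank $k$ for which $X-W$ is invertible for all $k$-sets $W$ form a non-empty irreducible variety $\Gamma_k(G)$.
\end{lemma}

\begin{proof}
For $k\le1$ this is a non-empty open subset of the space of all $G$-matrices. So let $k\ge2$, and use induction. It is well known, and easy to check, that $G$ is connected and has minimum degree at least $k+1$.

For a set $U$ of vertices, let $\Gamma^U$ consist of the $G$-matrices $X$ of corank $k$ for which $X-W$ is invertible for all $k$-sets $W\supseteq U$. For $|U|\le2$ this is an open subset of the variety of $G$-matrices of corank at least $k$. Each $\Gamma^{\{u\}}$ is non-empty: add a zero row and column to a matrix in $\Gamma_{k-1}(G-u)$.

Let $uv$ be an edge. A $G$-matrix $X$ lies in $\Gamma^{\{u,v\}}$ if and only if $X'=X-\{u,v\}$ lies in $\Gamma_{k-2}(G-u-v)$ and has the same rank as $X$. The latter means that the rows of $u$ and $v$, restricted to $G-u-v$, are orthogonal to the kernel of $X'$, and that $x_{uv}$ takes the one value that makes the Schur complement vanish. The orthogonality imposes $k-2$ independent linear conditions on each of the two rows, since $u$ and $v$ have at least $k-2$ other neighbours. So $\Gamma^{\{u,v\}}$ is a vector bundle over $\Gamma_{k-2}(G-u-v)$, and hence irreducible.

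It contains $\Gamma^{\{u\}}$ and $\Gamma^{\{v\}}$ as non-empty open subsets. As $G$ is connected, all the sets $\Gamma^{\{u\}}$ are therefore open and dense in one irreducible variety. So is their intersection $\Gamma_k(G)$.
\end{proof}

For vectors $a,y$ with four coordinates, define
\[
q_a(y)=a_1(a_2y_3y_4+a_3y_2y_4+a_4y_2y_3)\qquad\text{and}\qquad Q(a,y)=q_a(y)+q_y(a).
\]
Thus $Q(a,y)$ is the sum of the six monomials $a_ia_jy_ky_l$ with $\{i,j,k,l\}=\{1,2,3,4\}$.

\begin{lemma}\label{identity}
Let $G$ be Pfaffian, and let $X$ be a $G$-matrix of corank $4$ with kernel $p$. Then
\[
\sum_{uv\in E(G)}x_{uv}^2\,Q(p_u,p_v)=0.
\]
\end{lemma}

\begin{proof}
Place the vertices on a line, and say that two edges \emph{cross} if their ends alternate. The sign of a perfect matching is determined by the parity of its number of crossing pairs plus its number of backward edges. In a Pfaffian orientation this parity is a constant $\epsilon$. In characteristic~$2$, the Pfaffian $\Pf X$ is the sum of the monomials of all perfect matchings. Hence
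\[
\sum_{e,f\text{ cross}}x_ex_f\Pf(X-e-f)=\sum_{e\text{ backward}}x_e\Pf(X-e)+\epsilon\Pf X,
\]
where edges are viewed as pairs of vertices. The right side vanishes, as $X$ has corank $4$. By the formula for complementary minors, there is $\mu\ne0$ with $\det(X-W)=\mu\det(p_w:w\in W)^2$ for all $4$-sets $W$. Square roots are unique in characteristic $2$, and so
\begin{equation}\label{crossing}
\sum_{uv,\,u'v'\text{ cross}}x_{uv}x_{u'v'}\det(p_u,p_v,p_{u'},p_{v'})=0.
\end{equation}

Write $(a\wedge y)_{ij}=a_iy_j+a_jy_i$, and put $\beta(\omega,\omega')=\omega_{12}\omega'_{34}+\omega_{13}\omega'_{24}+\omega_{14}\omega'_{23}$. Direct expansion gives
\begin{align}
\beta(a\wedge y,a'\wedge y')+\beta(a'\wedge y',a\wedge y)&=\det(a,y,a',y'),\label{laplace}\\
\beta(a\wedge y,a\wedge y')&=q_a(y+y')+q_a(y)+q_a(y').\label{polar}
\end{align}
Replace each vertex $u$ on the line by consecutive points, one for each edge $uv$, and label the point of $uv$ with $\omega=x_{uv}\,p_u\wedge p_v$. The two points of an edge get the same label. Let $\Theta$ be the sum of $\beta(\omega,\omega')$ over all pairs of points, where $\omega$ is the label of the left one. We evaluate $\Theta$ in two ways.

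First group the points by edges. A single edge contributes nothing, by~\eqref{polar}. For distinct edges $e,f$, the number of pairs in which a point of $e$ precedes a point of $f$ is odd precisely if their points alternate. By~\eqref{laplace}, and since the determinant vanishes for edges with a common end, $\Theta$ is the left side of~\eqref{crossing}. So $\Theta=0$.

Now group the points by vertices. As $\sum_vx_{uv}p_v=0$, the labels at each vertex sum to zero, and pairs of distinct vertices contribute nothing. By~\eqref{polar}, the pairs at $u$ contribute
\[
q_{p_u}\Big(\sum_vx_{uv}p_v\Big)+\sum_vq_{p_u}(x_{uv}p_v)=\sum_vx_{uv}^2\,q_{p_u}(p_v).
\]
Summing over $u$ proves the lemma.
\end{proof}

We can now prove Lemma~\ref{four}. Suppose that $G$ is Pfaffian and $4$-factor-critical, with $n$ vertices, $m$ edges and minimum degree at least $15$.

The pairs $(X,p)$ of a $G$-matrix and an $n\times4$ matrix with $Xp=0$ form a variety in $\FF^{m+4n}$ defined by $4n$ equations. So all its components have dimension at least $m$. Take a component through a point given by Lemma~\ref{general}, and let $(X,p)$ be its generic point. Then $X$ has corank $4$, and any four of the $p_v$ are independent.

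Let $\KK=\FF(p)$. Let $\Sigma$ be the space of $G$-matrices $s$ over $\KK$ with $sp=0$, and write $m-\rho$ for its dimension. The field $\FF(X,p)$ is generated over $\KK$ by $m-\rho$ elements, so $\KK$ has transcendence degree at least $\rho$ over $\FF$. Consequently,
\claim{relations}{the $\KK$-linear relations among the $4n$ differentials $dp_{u,i}\in\Omega_{\KK/\FF}$ form a space of dimension at most $4n-\rho$.}

The matrices of corank $4$ are Zariski dense in $\Sigma$, as $X$ shows. So the identity of Lemma~\ref{identity} holds for every $s\in\Sigma$. We differentiate it. Since squares have differential zero, we obtain
\begin{equation}\label{differential}
\sum_{u,i}\Big(\sum_v s_{uv}^2\,Q_i(p_u,p_v)\Big)\,dp_{u,i}=0,\qquad\text{where }Q_i=\partial Q/\partial a_i.
\end{equation}
Consider the following linear equations in unknowns $\xi_{uv}=\xi_{vu}$, one for each edge:
\begin{equation}\label{system}
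\sum_v\xi_{uv}\,p_{v,i}^2=0,\qquad\sum_v\xi_{uv}\,Q_i(p_u,p_v)=0\qquad(u\in V(G),\ 1\le i\le4).
\end{equation}
Squaring all entries preserves linear independence. So the vectors $(s_{uv}^2)$ with $s\in\Sigma$ span a space of dimension at least $m-\rho$, and they satisfy the equations of the first kind. By~\eqref{relations} and~\eqref{differential}, the equations of the second kind have rank at most $4n-\rho$ on this space. Thus
\claim{upper}{the system~\eqref{system} has rank at most $4n$.}

On the other hand, we claim:
\claim{local}{The eight equations at a vertex $u$, restricted to any $d\le5$ edges at $u$, have rank $d$.}
The coefficients of these equations are the values of the quadratic forms $y_i^2$ and $Q_i(p_u,y)$ at the points $y=p_v$. The polar form of $Q_i(p_u,\cdot)$ is $(y,y')\mapsto\det(e_i,p_u,y,y')$. So the eight forms span the space of all quadratic forms whose polar form has $p_u$ in its radical, a description that does not depend on coordinates.

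It suffices to treat five neighbours of $u$. Choose coordinates in which $p_u=e_4$ and three of the neighbours have vectors $e_1,e_2,e_3$. The vectors $y,y'$ of the other two have no zero coordinate, and we scale them so that $y_4=y'_4=1$. Our space contains all squares of coordinates, and it contains the forms $y_4^2$, $y_1y_2$, $y_1y_3$ and $y_2y_3$, which vanish at $e_1,e_2,e_3$. So the rank is $5$ unless $y_iy_j=y'_iy'_j$ for all $i<j\le3$. But then $y_i^2=y_i'^2$ for all $i$, and hence $y=y'$, which is impossible. This proves~\eqref{local}.

Order the vertices, and let $d^+(u)$ be the number of neighbours that come after $u$. If we group the unknowns by the earlier end of their edge, then~\eqref{system} becomes block triangular. By~\eqref{local} its rank is at least $\sum_u\min\{d^+(u),5\}$. In a random order, $d^+(u)$ is uniformly distributed on $\{0,\ldots,d(u)\}$, so the expectation of this sum is
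\[
\sum_u\Big(5-\frac{15}{d(u)+1}\Big)>4n.
\]
This contradicts~\eqref{upper}, and proves Lemma~\ref{four}.

\section{Discussion}\label{discussion}

We have shown that Pfaffian bricks, like Pfaffian braces, have bounded minimum degree. Thomassen's theorem covers all bipartite matching covered graphs, so one might expect Theorem~\ref{main} to hold for all matching covered graphs. It does not. For every $k$, Thomassen~\cite{Th85} constructed a digraph of minimum out-degree at least $k$ without even directed cycles, and we may take it to be strongly connected. It corresponds to a bipartite Pfaffian matching covered graph in which all vertices on one side have degree greater than $k$. Replace each of these vertices by an odd cycle of length at least $k$, completely joined to its former neighbours. The new graph is matching covered and has minimum degree at least $k$. Up to parallel edges, its braces are those of the old graph and its bricks are wheels. Hence it is Pfaffian.

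\smallskip

Our constant $C$ is enormous, because of the pigeonhole arguments in Lemmas~\ref{pocket} and~\ref{narrow}, and we have not determined the true bound. The icosahedron is a planar brick of minimum degree $5$, and we know of no Pfaffian brick that does better.

\begin{conjecture}
Every Pfaffian brick has a vertex of degree at most $5$.
\end{conjecture}

A structural description of Pfaffian bricks would require a good deal more. Lemma~\ref{pocket} finds a vertex of bounded degree in every pocket with a bounded number of neighbours, which may be a useful starting point for an induction. The example in Section~\ref{tools} shows, however, that the whole brick may have only a bounded number of such vertices.

\end{document}
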